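\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dom}{dom}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Wd}{W_{\mathrm{dw}}}
\newcommand{\Ws}{W_{\mathrm{sing}}}
\newcommand{\wto}{\rightharpoonup}

\title{Energy-variational solutions for geodynamical two-phase flows:\\
A direct existence proof for the double-obstacle potential}
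\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
Cheng, Lasarzik and Thomas [arXiv:2601.08625] obtained global energy-variational solutions of a Cahn--Hilliard model for two viscoelastoplastic fluids, with a double-obstacle potential and without stress diffusion. They solve a coupled implicit scheme by a fixed point theorem and then take three limits: in the time step, in the stress diffusion, and in a logarithmic approximation of the obstacle. We give a self-contained proof with a single limit and a decoupled scheme. Each time step consists of a convex minimization, a linear equation and a coercive variational inequality. The obstacle is never approximated, and all uniform bounds come from the energy estimate. The proof gives a smaller regularity weight, and it also covers logarithmic potentials and stress diffusion. Like the original proof, it needs the continuity of the plastic potential in the phase field in integrated form, which we state as a hypothesis.

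\paragraph{MSC2020:} primary 35A01, 35A15, 35Q86; secondary 35M86, 76T99.

\section{Introduction}

Let $\Omega\subset\mathbb{R}^3$ be a bounded domain and $0<T\le\infty$. This paper concerns the following diffuse-interface model for two incompressible viscoelastoplastic fluids, posed in $\Omega\times(0,T)$:
\begin{subequations}\label{sys}
\begin{align}
\partial_t(\rho v)+\Div\big(v\otimes(\rho v+J)-2\nu(\varphi)Dv-\eta(\varphi)S\big)+\nabla p
  &=f-\Div(\nabla\varphi\otimes\nabla\varphi),\\
\Div v&=0,\\
\partial_tS+v\cdot\nabla S+[S,\omega(v)]+\partial P(\varphi;S)-\gamma\Delta S
  &\ni\eta(\varphi)Dv,\label{sys:S}\\
\partial_t\varphi+v\cdot\nabla\varphi&=\Div(m(\varphi)\nabla\mu),\\
-\Delta\varphi+\Wd'(\varphi)+\partial\Ws(\varphi)&\ni\mu.\label{sys:mu}
\end{align}
\end{subequations}
On $\partial\Omega$ one requires $v=0$, $\gamma\partial_nS=0$ and $\partial_n\varphi=\partial_n\mu=0$. The initial values are $(v_0,S_0,\varphi_0)$.

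The unknowns are the velocity $v$, the pressure $p$, a symmetric trace-free internal stress $S$, the phase field $\varphi$ and the chemical potential $\mu$. The symmetric and skew-symmetric parts of $\nabla v$ are $Dv$ and $\omega(v)$, and $[S,A]=SA-AS$. Thus the first three terms of \eqref{sys:S} form the Zaremba--Jaumann rate. The density and the diffusive mass flux are
\[
\rho=\rho(\varphi)=\frac{\rho_1+\rho_2}{2}+\frac{\rho_2-\rho_1}{2}\varphi,
\qquad J=-\frac{\rho_2-\rho_1}{2}m(\varphi)\nabla\mu .
\]
The convex potential $P$ describes plasticity, and $\gamma\ge0$ is the coefficient of stress diffusion. The singular potential $\Ws$ confines $\varphi$ to $[-1,1]$. As in \cite{CLTb}, the interface thickness is normalized to one.

Cheng, Lasarzik and Thomas introduced this system in \cite{CLTa}. The main theorem of their second paper \cite[Theorem 5.5]{CLTb} provides an energy-variational solution for $\gamma=0$ and the indicator function $\Ws=I_{[-1,1]}$. Its proof starts with $\gamma>0$ and a logarithmic potential, and solves a coupled time-discrete problem by Schaefer's theorem. The time step and then $\gamma$ are sent to zero, with most details taken from \cite{CLTa}. A third limit leads to the obstacle. It requires an entropy estimate, uniform bounds on $\Delta\varphi$ and on the derivative of the potential, and Mosco convergence of the potentials and their conjugates.

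Theorem~\ref{thm:main} below reaches the same conclusion with one limit. Two observations make this possible.
\begin{enumerate}
\item The fields $(\varphi,\mu)$, $v$ and $S$ can be updated one after another, with the obstacle imposed exactly. The update of $\mu$ is an unconstrained differentiable convex minimization. Because $|\varphi|\le1$, the splitting error in the energy inequality is absorbed by the dissipation.
\item The inclusion \eqref{sys:mu} passes to the limit as a subgradient inequality, by lower semicontinuity alone. Second derivatives of $\varphi$, the obstacle multiplier and the tensor $\nabla\varphi\otimes\nabla\varphi$ are therefore needed only for the limit. There one stationary lemma supplies all three.
\end{enumerate}
The intermediate existence results \cite[Theorems 4.2 and 4.4]{CLTb} follow from the same proof. One property of the plastic potential is used in \cite{CLTa,CLTb} but does not follow from the pointwise hypotheses listed there. We need it too and assume it explicitly; see Remark~\ref{rem:P}.

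The individual devices are known. Splitting schemes for Cahn--Hilliard--Navier--Stokes systems were developed in \cite{Min,GT,GGM}; see \cite{HKS} for a recent one that is solved by a minimization and the Lax--Milgram lemma. The convex--concave splitting of the potential goes back to \cite{ES}. The resolvent argument in Lemma~\ref{lem:G} is due to Brezis and Stampacchia \cite{BS}. The control of the mean of $\mu$ is in the spirit of \cite{BE}, and the compactness argument for $v$ is a variant of that in \cite{ADG}. The idea of compensating the Zaremba--Jaumann term by viscous dissipation and an energy defect is taken from \cite{EHL,CLTb}. For the system without internal stress, the obstacle potential is treated by approximation in \cite{HKW,AGG}. The abstract existence theorem for energy-variational solutions in \cite{ELS} assumes a convex energy, and the energy of \eqref{sys} is in general not convex. Our contribution is to arrange these devices into a short proof.

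Section~\ref{sec:prelim} contains the assumptions and the stationary lemma. Section~\ref{sec:evs} recalls the notion of solution and reduces it to four simpler conditions. Existence is proved in Section~\ref{sec:existence}. Section~\ref{sec:alpha}, which is not needed for existence, recovers the convergence from logarithmic potentials to the obstacle.

\section{Notation, assumptions and preliminaries}\label{sec:prelim}

\subsection{General notation}

Function spaces are taken over $\Omega$ unless stated otherwise. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2$, using Euclidean products of vectors and tensors, so that $(u\otimes v,\nabla w)=(u,v\cdot\nabla w)$. The duality of $H^{-1}$ and $H_0^1$ is $\langle\cdot,\cdot\rangle$, and $u_\Omega$ is the mean of $u$. The subscript ``div'' marks solenoidal fields and ``sym,Tr'' marks symmetric trace-free fields. We set $H^2_n=\{u\in H^2:\partial_nu=0\text{ on }\partial\Omega\}$. Membership, boundedness and convergence in $L^p_tX$ refer to $L^p(0,T';X)$ for every $T'<T$, and $L^p_t=L^p_t\mathbb{R}$.

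The test functions $\tilde v,\tilde S,\tilde\varphi,\tilde\mu$ are always smooth with compact support in $\Omega\times[0,T)$, with $\tilde v$ solenoidal and $\tilde S$ symmetric and trace-free. The letter $\theta$ denotes a nonnegative function in $C_0^\infty([0,T))$.

\subsection{General assumptions}

\begin{assump}[on the domain and the data]\label{as:data}
The boundary of $\Omega$ is of class $C^2$. The data satisfy $f\in L^2_tH^{-1}$, $v_0\in L^2_{\mathrm{div}}$, $S_0\in L^2_{\mathrm{sym,Tr}}$ and $\varphi_0\in H^1$, with $|\varphi_0|\le1$ and $|(\varphi_0)_\Omega|<1$.
\end{assump}

\begin{assump}[on the material parameters]
We have $\rho_*:=\min\{\rho_1,\rho_2\}>0$. The functions $\nu,\eta,m$ are continuous on $\mathbb{R}$, with $0<\nu_1\le\nu\le\nu_2$, $0\le\eta\le\eta_2$ and $0<m_1\le m\le m_2$.
\end{assump}

\begin{assump}[on the phase-field potential]
We have $W=\Wd+\Ws$, where $0\le\Wd\in C^2(\mathbb{R})$ and $\Ws=\infty$ outside $[-1,1]$. One of the following holds.
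\begin{enumerate}
\item \emph{Obstacle case:} $\Ws=0$ on $[-1,1]$. Then $\partial\Ws$ is the convex subdifferential.
\item \emph{Logarithmic case:} $0\le\Ws\in C([-1,1])\cap C^2(-1,1)$, $\Ws''$ is bounded below, and $\Ws'(y)\to\pm\infty$ as $y\to\pm1$. Then $\partial\Ws(y)$ is $\{\Ws'(y)\}$ for $|y|<1$ and is empty otherwise.
\end{enumerate}
\end{assump}

\begin{assump}[on the plastic potential]\label{as:P}
We have $\cP(\varphi;S)=\int_\Omega P(x,\varphi,S)\dd x$, where the density $P:\Omega\times\mathbb{R}\times\mathbb{R}^{3\times3}_{\mathrm{sym,Tr}}\to[0,\infty]$ is Lebesgue--Borel measurable. It is lower semicontinuous in its last two arguments and convex in the last one, and $P(x,y,0)=0$. Continuity in the phase field is required in the following sense: if $\psi_n\to\psi$ boundedly and a.e.\ in $\Omega\times(0,T)$, then
\begin{equation}\label{Pcont}
\limsup_{n\to\infty}\int_0^T\theta\,\cP(\psi_n;\tilde S)\dd t\le\int_0^T\theta\,\cP(\psi;\tilde S)\dd t
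\qquad\text{for all }\theta,\ \tilde S.
\end{equation}
\end{assump}

\begin{remark}\label{rem:P}
Apart from \eqref{Pcont}, these hypotheses are contained in those of \cite{CLTb}. There $y\mapsto P(x,y,z)$ is assumed continuous, and this continuity serves to carry out the passage \eqref{Pcont}; see the proof of \cite[Theorem 4.4]{CLTa}. Each of the three limits in \cite{CLTb} needs that step.

Pointwise continuity does imply \eqref{Pcont}, by dominated convergence, if for every $R$ there are $C_R>0$ and $g_R\in L^1$ with
\[
P(x,y,z)\le C_RP(x,y',z)+g_R(x)\qquad\text{for }|y|,|y'|,|z|\le R.
\]
This covers densities that are bounded for bounded $(y,z)$, densities independent of $y$, and the geodynamical example of \cite{CLTb}, which equals $\frac12a(y)|z|^2$ for $|z|\le\sigma_{\mathrm{yield}}$ and $\infty$ otherwise. Without domination the implication can fail: take $P=|y||z|^2/|x-x_0|^3$ with $x_0\in\Omega$, and $\psi_n=1/n$. For densities violating \eqref{Pcont}, neither the original argument nor ours gives inequality \eqref{evs} below for all test functions. Ours still gives it for every $\tilde S$ that satisfies \eqref{Pcont}, since the construction of the solution does not use this condition.
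\end{remark}

The energy is $\cE(v,S,\varphi)=\cE_{\mathrm{kin}}+\cE_{\mathrm{el}}+\cE_{\mathrm{pf}}$, where
\[
\cE_{\mathrm{kin}}=\tfrac12(\rho(\varphi)v,v),\qquad
\cE_{\mathrm{el}}=\tfrac12\|S\|^2,\qquad
\cE_{\mathrm{pf}}=\tfrac12\|\nabla\varphi\|^2+\int_\Omega W(\varphi)\dd x .
\]
Fix $\lambda>0$ such that $G(y):=W(y)+\frac\lambda2y^2$ satisfies $G''\ge1$ on $(-1,1)$. Then $G$ is convex and lower semicontinuous, and $\partial G(y)=\lambda y+\Wd'(y)+\partial\Ws(y)$. On $L^2$ we define
\[
\cG(\psi):=\tfrac12\|\nabla\psi\|^2+\int_\Omega G(\psi)\dd x=\cE_{\mathrm{pf}}(\psi)+\tfrac\lambda2\|\psi\|^2 ,
\]
with the value $\infty$ outside $\dom\cG=\{\psi\in H^1:|\psi|\le1\}$. This functional is nonnegative and lower semicontinuous, and $\cG-\frac12\|\cdot\|^2$ is convex. On $\dom\cG$ it is continuous in the $H^1$-norm.

\subsection{Preliminaries}

We quote four classical results.
\begin{itemize}
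\item[(C1)] \cite{LS}, \cite[Chapter I, Theorem 4.1]{Glo}. On a Hilbert space, let $a$ be a bounded coercive bilinear form, $\ell$ a bounded linear form, and $j$ a proper convex lower semicontinuous functional. Then there is a unique $u$ with $a(u,u-w)+j(u)\le\ell(u-w)+j(w)$ for all $w$. The case $j=0$ is the Lax--Milgram lemma.
\item[(C2)] \cite[Chapter 18]{BC}. On a Hilbert space, let $\mathcal F$ be proper and lower semicontinuous, with $\mathcal F-\frac12\|\cdot\|^2$ convex. Then $\mathcal F^*(g)=\sup_u\{(g,u)-\mathcal F(u)\}$ is finite, convex and Fr\'echet differentiable, and its gradient $u$ at $g$ satisfies $g\in\partial\mathcal F(u)$.
\item[(C3)] \cite{Iof}. Let $Q\subset\mathbb{R}^d$ be bounded and open. Let $F(q,y,z)\in[0,\infty]$ be Lebesgue--Borel measurable, lower semicontinuous in $(y,z)$ and convex in $z$. If $y_n\to y$ and $z_n\wto z$ in $L^2(Q)$, then $\int_QF(q,y,z)\dd q\le\liminf\int_QF(q,y_n,z_n)\dd q$.
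\item[(C4)] \cite[Chapter 9]{Bre}. For $\tau>0$ the operator $1-\tau\Delta:H^2_n\to L^2$ has an order-preserving inverse $R_\tau$. Moreover, $\|\psi\|_{H^2}\le C(\|\Delta\psi\|+\|\psi\|)$ on $H^2_n$.
\end{itemize}

We also use two elementary facts. For $w\in H^1_{0,\mathrm{div}}$, integration by parts gives $(\nabla w,\nabla w^\top)=0$. With Poincar\'e's inequality this yields
\begin{equation}\label{korn}
\|\omega(w)\|=\|Dw\|,\qquad\|w\|_{H^1}\le C\|Dw\|.
\end{equation}
Next, let $\mu\in H^1$, and let $\sigma\in\{-1,1\}$ satisfy $\sigma\mu_\Omega=|\mu_\Omega|$. If $|\psi|\le2$ and $\psi_\Omega=(\varphi_0)_\Omega$, then
\begin{equation}\label{mean}
(\mu,\sigma-\psi)=|\Omega|\,\mu_\Omega(\sigma-\psi_\Omega)-(\mu-\mu_\Omega,\psi)\ge c_0|\mu_\Omega|-C\|\nabla\mu\|,
\end{equation}
where $c_0=|\Omega|(1-|(\varphi_0)_\Omega|)>0$.

\begin{lem}[Subgradients of the phase-field energy]\label{lem:G}
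Let $g\in\partial\cG(\varphi)\subset L^2$. Then:
\begin{itemize}
\item[(a)] $\varphi\in H^2_n$ and $\|\Delta\varphi\|\le\|g\|$;
\item[(b)] $g+\Delta\varphi\in\partial G(\varphi)$ a.e.\ in $\Omega$;
\item[(c)] $(g\nabla\varphi,w)=(\nabla\varphi\otimes\nabla\varphi,\nabla w)$ for all $w\in C^\infty_{0,\mathrm{div}}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The operator $R_\tau$ fixes constants and preserves integrals. If $\ell\le G$ is affine, then $\ell(R_\tau\varphi)=R_\tau\ell(\varphi)\le R_\tau G(\varphi)$. Since $G$ is the supremum of countably many such $\ell$, the function $\psi=R_\tau\varphi$ satisfies $\int_\Omega G(\psi)\dd x\le\int_\Omega G(\varphi)\dd x$. As $\psi-\varphi=\tau\Delta\psi$, we obtain
\[
\tau(g,\Delta\psi)\le\cG(\psi)-\cG(\varphi)\le(\nabla\psi,\nabla(\psi-\varphi))=-\tau\|\Delta\psi\|^2 .
\]
Hence $\|\Delta\psi\|\le\|g\|$ and $\|\psi-\varphi\|\le\tau\|g\|$. By (C4), $R_\tau\varphi\wto\varphi$ in $H^2_n$ as $\tau\to0$, which proves (a).

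(b) Put $b=g+\Delta\varphi$. Take $y\in[-1,1]$, $\chi\in C_0^\infty$ with $0\le\chi\le1$, and $0<\tau<1$. For $\psi=\varphi+\tau\chi(y-\varphi)$, convexity gives $G(\psi)-G(\varphi)\le\tau\chi(G(y)-G(\varphi))$. Divide the inequality $(g,\psi-\varphi)\le\cG(\psi)-\cG(\varphi)$ by $\tau$ and let $\tau\to0$. The result is
\[
\int_\Omega\chi\,b\,(y-\varphi)\dd x\le\int_\Omega\chi\,(G(y)-G(\varphi))\dd x .
\]
So, almost everywhere, $b(y-\varphi)\le G(y)-G(\varphi)$ for all rational $y\in[-1,1]$, and by continuity for all $y$.

(c) Let $\varphi_r$ be the truncation of $\varphi$ at $\pm r$, where $0<r<1$. By (b), $\mathbf 1_{\{|\varphi|<r\}}b\nabla\varphi=\nabla G(\varphi_r)$, and this gradient is orthogonal to $w$. Since $\nabla\varphi=0$ a.e.\ on $\{|\varphi|=1\}$, the limit $r\to1$ gives $(b\nabla\varphi,w)=0$. Therefore
\[
(g\nabla\varphi,w)=-(\Delta\varphi\nabla\varphi,w)=(\nabla\varphi\otimes\nabla\varphi,\nabla w)+\big(\tfrac12\nabla|\nabla\varphi|^2,w\big),
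\]
and the last term vanishes.
\end{proof}

\section{Energy-variational solutions}\label{sec:evs}

For given $(v,S,\varphi,\mu)$ we abbreviate the dissipation and the spatial operators by
\begin{align*}
\cD&=(2\nu(\varphi)Dv,Dv)+\gamma\|\nabla S\|^2+(m(\varphi)\nabla\mu,\nabla\mu),\\
A_1(w)&=\big(2\nu(\varphi)Dv+\eta(\varphi)S-v\otimes(\rho v+J),\nabla w\big)-\langle f,w\rangle,\\
A_2(\Psi)&=(\gamma\nabla S-S\otimes v,\nabla\Psi)+\big([S,\omega(v)]-\eta(\varphi)Dv,\Psi\big),\\
A_3(\zeta)&=(m(\varphi)\nabla\mu-\varphi v,\nabla\zeta).
\end{align*}
Terms containing $\gamma$ are absent if $\gamma=0$. We put $U=(\rho v,S,\varphi)$ and $\tilde U=(\tilde v,\tilde S,\tilde\varphi)$. At time zero we always use the values
\[
U(0)=(\rho(\varphi_0)v_0,S_0,\varphi_0),\qquad E(0)=\cE(v_0,S_0,\varphi_0).
\]
The energy class is given by
\begin{equation}\label{class}
\begin{gathered}
v\in L^\infty_tL^2_{\mathrm{div}}\cap L^2_tH^1_{0,\mathrm{div}},\qquad
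S\in L^\infty_tL^2_{\mathrm{sym,Tr}},\qquad\gamma S\in L^2_tH^1,\\
\varphi\in L^\infty_tH^1,\qquad\mu\in L^2_tH^1,\qquad E\in L^\infty_t .
\end{gathered}
\end{equation}
In this notation, \cite[Definition 3.2]{CLTb} with the above value of $E(0)$ reads as follows.

\begin{defi}[Energy-variational solution]\label{def:evs}
Let $\cK=\cK(\tilde S)\ge0$ be a regularity weight with $\cK(0)=0$. A tuple $(v,S,\varphi,\mu,E)$ in the class \eqref{class} is an \emph{energy-variational solution of type $\cK$} if:
\begin{enumerate}
\item $\varphi\in L^2_tH^2$, $|\varphi|\le1$ a.e., $E\in BV([0,T'])$ for all $T'<T$, and $E\ge\cE(v,S,\varphi)$ a.e.
\item There is a function $\beta$ with $\beta\in\partial\Ws(\varphi)$ a.e.\ such that
\begin{equation}\label{evs}
\begin{aligned}
&\big(E-(U,\tilde U)\big)\Big|_s^t
+\int_s^t\cD+\cP(\varphi;S)+(U,\partial_t\tilde U)-A_1(\tilde v)-A_2(\tilde S)-A_3(\tilde\varphi)\dd\tau\\
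&\qquad+\int_s^t(\nabla\varphi\otimes\nabla\varphi,\nabla\tilde v)-\big(\mu+\Delta\varphi-\Wd'(\varphi)-\beta,\tilde\mu\big)\dd\tau\\
&\le\int_s^t\cP(\varphi;\tilde S)+\cK(\tilde S)\big(E-\cE(v,S,\varphi)\big)+\langle f,v\rangle\dd\tau
\end{aligned}
\end{equation}
for all test functions and almost all $s<t$ in $(0,T)$, and also for $s=0$.
\end{enumerate}
\end{defi}

Below, a relation containing $\frac{\mathrm d}{\mathrm dt}g$ is meant to hold after multiplication by any $\theta$ and integration over $(0,T)$, with $\int_0^T\theta\frac{\mathrm d}{\mathrm dt}g\dd t$ read as $-\int_0^T\theta'g\dd t-\theta(0)g(0)$.

\begin{prop}[Reduced formulation]\label{prop:red}
Let $(v,S,\varphi,\mu,E)$ satisfy \eqref{class}, $\cP(\varphi;S)\in L^1_t$ and $E\ge\cE(v,S,\varphi)$ a.e. Suppose that, for all test functions,
\begin{subequations}\label{red}
\begin{gather}
\tfrac{\mathrm d}{\mathrm dt}(\varphi,\tilde\varphi)=(\varphi,\partial_t\tilde\varphi)-A_3(\tilde\varphi),\label{red:phi}\\
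\mu+\lambda\varphi\in\partial\cG(\varphi)\quad\text{a.e.\ in }(0,T),\label{red:mu}\\
\tfrac{\mathrm d}{\mathrm dt}(\rho v,\tilde v)=(\rho v,\partial_t\tilde v)-A_1(\tilde v)-(\varphi\nabla\mu,\tilde v),\label{red:v}\\
\begin{aligned}
&\tfrac{\mathrm d}{\mathrm dt}\big(E-(S,\tilde S)\big)+\cD+\cP(\varphi;S)+(S,\partial_t\tilde S)-A_2(\tilde S)\\
&\qquad\le\cP(\varphi;\tilde S)+\cK(\tilde S)\big(E-\cE(v,S,\varphi)\big)+\langle f,v\rangle .
\end{aligned}\label{red:S}
\end{gather}
\end{subequations}
Then, after a change of $E$ on a null set in $(0,T)$, the tuple is an energy-variational solution of type $\cK$. In the logarithmic case $|\varphi|<1$ a.e.
\end{prop}

\begin{proof}
By \eqref{red:mu} we have $|\varphi|\le1$, and Lemma~\ref{lem:G} applies with $g=\mu+\lambda\varphi$. Part (a) gives $\varphi\in L^2_tH^2$. Part (b) gives
\[
\beta:=\mu+\Delta\varphi-\Wd'(\varphi)\in\partial\Ws(\varphi)\quad\text{a.e.},
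\]
which forces $|\varphi|<1$ in the logarithmic case. Part (c) and an integration by parts give $(\nabla\varphi\otimes\nabla\varphi,\nabla\tilde v)=-(\varphi\nabla\mu,\tilde v)$. Subtracting \eqref{red:phi} and \eqref{red:v} from \eqref{red:S} therefore yields the differential form of \eqref{evs}.

Let $s<t$ be Lebesgue points of $(E,U)$ as a function with values in $\mathbb{R}\times L^2$. Use cutoffs $\theta_n\le\mathbf 1_{[s,t]}$ with $|\theta_n'|\le2n$ that equal one on $[s+\frac1n,t-\frac1n]$. For $s=0$ let them equal one on $[0,t-\frac1n]$. All integrands are integrable except possibly $\cP(\varphi;\tilde S)\ge0$, for which $\theta_n\le\mathbf 1_{[s,t]}$ suffices. So $n\to\infty$ gives \eqref{evs}. With vanishing test functions, \eqref{evs} shows that $E(t)-\int_0^t\langle f,v\rangle\dd\tau$ is nonincreasing on a set of full measure containing $0$. Hence $E$ has a representative of locally bounded variation.
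\end{proof}

\section{Existence of energy-variational solutions for system \texorpdfstring{\eqref{sys}}{(1.1)}}\label{sec:existence}

\subsection{Time discretization}

Let $h>0$ and $(v^0,S^0,\varphi^0)=(v_0,S_0,\varphi_0)$. We write $\delta u^k=(u^k-u^{k-1})/h$ and $\rho^k=\rho(\varphi^k)$, and define $\nu^k,\eta^k,m^k$ likewise. Let $f^k$ be the mean of $f$ over $((k-1)h,kh)$, and let $V=H^2\cap H^1_{0,\mathrm{div}}$ carry the $H^2$-norm. For $k\ge1$ with $kh<T$ we solve three problems in turn.
\begin{subequations}\label{scheme}

\smallskip\noindent
1. Find $\varphi^k\in\dom\cG$ and $\mu^k\in H^1$ such that
\begin{gather}
(\delta\varphi^k,\zeta)+(m^{k-1}\nabla\mu^k-\varphi^{k-1}v^{k-1},\nabla\zeta)=0\quad\text{for all }\zeta\in H^1,\label{d:phi}\\
\mu^k+\lambda\varphi^{k-1}\in\partial\cG(\varphi^k).\label{d:mu}
\end{gather}
2. With $M^k=\rho^{k-1}v^{k-1}-\frac{\rho_2-\rho_1}{2}m^{k-1}\nabla\mu^k$, find $v^k\in V$ such that, for all $w\in V$,
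\begin{equation}\label{d:v}
\begin{aligned}
&(\delta(\rho v)^k,w)+(2\nu^kDv^k+\eta^kS^{k-1}-v^k\otimes M^k,\nabla w)+h(v^k,w)_{H^2}\\
&\qquad=\langle f^k,w\rangle-(\varphi^{k-1}\nabla\mu^k,w).
\end{aligned}
\end{equation}
3. Find $S^k\in H^1_{\mathrm{sym,Tr}}$ such that, for all $\Psi\in H^1_{\mathrm{sym,Tr}}$,
\begin{equation}\label{d:S}
(\delta S^k,S^k-\Psi)+A_2^k(S^k-\Psi)+h(\nabla S^k,\nabla(S^k-\Psi))+\cP(\varphi^k;S^k)\le\cP(\varphi^k;\Psi).
\end{equation}
\end{subequations}
Here $A_2^k$ is $A_2$ evaluated at $(v^k,S^k,\varphi^k)$. We set $E^k=\cE(v^k,S^k,\varphi^k)$ and
\[
\cD^k=(2\nu^kDv^k,Dv^k)+\gamma\|\nabla S^k\|^2+(m^{k-1}\nabla\mu^k,\nabla\mu^k).
\]

\begin{lem}[Solvability and discrete energy inequality]\label{lem:disc}
The scheme \eqref{scheme} has a solution, and $(\varphi^k)_\Omega=(\varphi_0)_\Omega$. There is a constant $c$, independent of $h$ and $k$, such that for all $\Psi\in H^1_{\mathrm{sym,Tr}}$
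\begin{equation}\label{d:E}
\begin{aligned}
&\delta E^k-(\delta S^k,\Psi)+(1-ch)\cD^k+h\|v^k\|_{H^2}^2+\cP(\varphi^k;S^k)-A_2^k(\Psi)\\
&\qquad\le\cP(\varphi^k;\Psi)+\langle f^k,v^k\rangle+\tfrac h4\|\nabla\Psi\|^2 .
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
We argue by induction on $k$.

\emph{Phase field.} On $H^1$ consider
\[
\Lambda(\mu)=\cG^*(\mu+\lambda\varphi^{k-1})-(\varphi^{k-1},\mu)
+h\big(\tfrac12m^{k-1}\nabla\mu-\varphi^{k-1}v^{k-1},\nabla\mu\big).
\]
By (C2), $\Lambda$ is convex and differentiable. The constants $\sigma=\pm1$ belong to $\dom\cG$, so the first two terms together are at least $(\mu,\sigma-\varphi^{k-1})-C$. By \eqref{mean}, $\Lambda$ is coercive, and so it has a minimizer $\mu^k$. Let $\varphi^k$ be the gradient of $\cG^*$ at $\mu^k+\lambda\varphi^{k-1}$. Then \eqref{d:mu} holds by (C2), and \eqref{d:phi} is the Euler--Lagrange equation. The choice $\zeta=1$ shows that the mean is conserved. From \eqref{d:mu},
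\[
\cG(\varphi^k)-\cG(\varphi^{k-1})\le(\mu^k+\lambda\varphi^{k-1},\varphi^k-\varphi^{k-1})
\le h(\mu^k,\delta\varphi^k)+\tfrac\lambda2\big(\|\varphi^k\|^2-\|\varphi^{k-1}\|^2\big).
\]
With $\zeta=\mu^k$ in \eqref{d:phi}, this becomes
\begin{equation}\label{e:pf}
\delta\cE_{\mathrm{pf}}^k+(m^{k-1}\nabla\mu^k,\nabla\mu^k)\le(\varphi^{k-1}\nabla\mu^k,v^{k-1}).
\end{equation}

\emph{Velocity.} Equation \eqref{d:v} is linear in $v^k$. Its bilinear form is bounded because $M^k\in L^2$ and $V\subset L^\infty$. Since $\rho$ is affine and $\Div v^{k-1}=0$, equation \eqref{d:phi} implies $(\delta\rho^k,\zeta)=(M^k,\nabla\zeta)$ for $\zeta\in H^1_0$. Taking $\zeta=\frac12|w|^2$ with $w\in V$ gives
\[
(w\otimes M^k,\nabla w)=\tfrac12(\delta\rho^k,|w|^2).
\]
The value of the bilinear form at $(w,w)$ is thus
\[
\tfrac1{2h}(\rho^k+\rho^{k-1},|w|^2)+(2\nu^kDw,Dw)+h\|w\|_{H^2}^2 .
\]
As $\rho^k,\rho^{k-1}\ge\rho_*$, the form is coercive and (C1) provides $v^k$. Now take $w=v^k$ in \eqref{d:v} and use
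\[
(\rho^k+\rho^{k-1})|v^k|^2-2\rho^{k-1}v^{k-1}\cdot v^k
=\rho^k|v^k|^2-\rho^{k-1}|v^{k-1}|^2+\rho^{k-1}|v^k-v^{k-1}|^2 .
\]
This gives
\begin{equation}\label{e:kin}
\begin{aligned}
&\delta\cE_{\mathrm{kin}}^k+\tfrac{\rho_*}{2h}\|v^k-v^{k-1}\|^2+(2\nu^kDv^k,Dv^k)+h\|v^k\|_{H^2}^2\\
&\qquad\le\langle f^k,v^k\rangle-(\eta^kDv^k,S^{k-1})-(\varphi^{k-1}\nabla\mu^k,v^k).
\end{aligned}
\end{equation}

\emph{Stress.} Since $v^k\in L^\infty\cap W^{1,6}$, the bilinear form in \eqref{d:S} is bounded on $H^1_{\mathrm{sym,Tr}}$. It is coercive because $(\Psi\otimes v^k,\nabla\Psi)=0$ and $([\Psi,\omega(v^k)],\Psi)=0$ for symmetric $\Psi$. The functional $\cP(\varphi^k;\cdot)$ is convex, vanishes at $0$, and is lower semicontinuous by Fatou's lemma. So (C1) provides $S^k$. By the same two cancellations and $(\nabla S^k,\nabla(S^k-\Psi))\ge-\frac14\|\nabla\Psi\|^2$, inequality \eqref{d:S} implies
\begin{equation}\label{e:el}
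\begin{aligned}
&\delta\cE_{\mathrm{el}}^k+\tfrac1{2h}\|S^k-S^{k-1}\|^2-(\delta S^k,\Psi)+\gamma\|\nabla S^k\|^2+\cP(\varphi^k;S^k)-A_2^k(\Psi)\\
&\qquad\le\cP(\varphi^k;\Psi)+(\eta^kDv^k,S^k)+\tfrac h4\|\nabla\Psi\|^2 .
\end{aligned}
\end{equation}

Add \eqref{e:pf}, \eqref{e:kin} and \eqref{e:el}. Since $|\varphi^{k-1}|\le1$, the coupling terms on the right satisfy
\begin{align*}
&(\eta^kDv^k,S^k-S^{k-1})-(\varphi^{k-1}\nabla\mu^k,v^k-v^{k-1})\\
&\qquad\le\tfrac1{2h}\|S^k-S^{k-1}\|^2+\tfrac{\rho_*}{2h}\|v^k-v^{k-1}\|^2
+\tfrac h2\big(\eta_2^2\|Dv^k\|^2+\rho_*^{-1}\|\nabla\mu^k\|^2\big).
\end{align*}
The first two terms cancel against the left-hand side, and the last is at most $ch\cD^k$. This proves \eqref{d:E}.
\end{proof}

\subsection{Existence of energy-variational solutions for \texorpdfstring{$\gamma\ge0$}{nonnegative stress diffusion}}

\begin{theorem}\label{thm:main}
Let $\gamma\ge0$ and let Assumptions~\ref{as:data}--\ref{as:P} hold. Then system \eqref{sys} has an energy-variational solution $(v,S,\varphi,\mu,E)$ of type
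\[
\cK_0(\tilde S)=\frac1{\nu_1}\|\tilde S\|_{L^\infty}^2
\]
with $E(0)=\cE(v_0,S_0,\varphi_0)$ and $|\varphi|\le1$ a.e. In the logarithmic case $|\varphi|<1$ a.e. If $\gamma>0$, the solution is also of type $\cK\equiv0$.
\end{theorem}

The weight in \cite{CLTb} is $k_\Omega^2\cK_0$, where $k_\Omega\ge1$ is Korn's constant. Since $E\ge\cE(v,S,\varphi)$, a solution of type $\cK_0$ is also of that type. The obstacle case with $\gamma=0$ therefore gives the conclusion of \cite[Theorem 5.5]{CLTb}.

\begin{proof}
We verify the hypotheses of Proposition~\ref{prop:red}. For a sequence $(u^k)$ put $u_h(t)=u^k$ and $u_h^-(t)=u^{k-1}$ for $t\in((k-1)h,kh]$. Note that $f_h\to f$ in $L^2_tH^{-1}$.

\medskip\noindent\textbf{Step 1: Uniform bounds.}
Let $ch\le\frac12$ and take $\Psi=0$ in \eqref{d:E}. By \eqref{korn}, $\langle f^k,v^k\rangle\le\frac14\cD^k+C\|f^k\|_{H^{-1}}^2$. Summation over $k$ bounds $E_h$ in $L^\infty_t$, and bounds $\cD_h$, $h\|v_h\|_{H^2}^2$ and $\cP(\varphi_h;S_h)$ in $L^1_t$. For $\sigma=\pm1$, \eqref{d:mu} gives
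\[
(\mu^k,\sigma-\varphi^k)\le\cG(\sigma)-\lambda(\varphi^{k-1},\sigma-\varphi^k)\le C .
\]
So $|\mu^k_\Omega|\le C(1+\|\nabla\mu^k\|)$ by \eqref{mean}. Hence $(v_h,S_h,\varphi_h,\mu_h,E_h)$ is bounded in the spaces \eqref{class}. Along a diagonal sequence $h\to0$ it converges there, weakly or weakly$^*$, to a limit $(v,S,\varphi,\mu,E)$.

\medskip\noindent\textbf{Step 2: Strong convergence of $\varphi_h$ and $v_h$.}
Fix $\zeta\in C_0^\infty$ and $w\in C^\infty_{0,\mathrm{div}}$. By Step 1, $v_h\otimes M_h$ is bounded in $L^2_tL^1$. Equations \eqref{d:phi} and \eqref{d:v} therefore bound $(\delta\varphi_h,\zeta)$ and $(\delta(\rho v)_h,w)$ in $L^2_t$. Thus, for $0<s,t\le T'<T$,
\begin{equation}\label{equi}
|(\varphi_h(t)-\varphi_h(s),\zeta)|+|((\rho v)_h(t)-(\rho v)_h(s),w)|\le C_{\zeta,w,T'}\,(|t-s|+h)^{1/2}.
\end{equation}
Pass to a subsequence such that $\varphi_h(t)$ and $(\rho v)_h(t)$ converge weakly in $L^2$ for $t$ in a countable dense set. By \eqref{equi}, $(\varphi_h(t),\zeta)$ and $((\rho v)_h(t),w)$ then converge for all $t$, $\zeta$ and $w$. Hence $\varphi_h(t)$ converges for every $t$, weakly in $H^1$ and strongly in $L^2$. The limit is a representative of $\varphi$.

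If $u$ and $u'$ are weak cluster points of $v_h(t)$ in $L^2$, it follows that $(\rho(\varphi(t))(u-u'),w)=0$ for all $w\in C^\infty_{0,\mathrm{div}}$. Both points lie in the $L^2$-closure of $C^\infty_{0,\mathrm{div}}$, so we may take $w=u-u'$ and find $u=u'$. Thus $v_h(t)$ converges weakly in $L^2$, and hence strongly in $H^{-1}$. Dominated convergence and the inequality $\|u\|^2\le\|u\|_{H^{-1}}\|u\|_{H^1}$ on $H^1_0$ now give
\begin{equation}\label{strong}
\varphi_h\to\varphi,\qquad v_h\to v\qquad\text{in }L^2_tL^2 .
\end{equation}

By continuity of translations, $\varphi_h^-$ and $v_h^-$ have the same strong limits, and $S_h^-\wto S$. We may assume that $\varphi_h,\varphi_h^-\to\varphi$ a.e. The coefficients $\rho,\nu,\eta,m$ evaluated at these functions then converge boundedly and a.e. Multiplication by such factors preserves both weak and strong convergence in $L^2_tL^2$. In particular, $M_h\wto\rho v+J$.

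\medskip\noindent\textbf{Step 3: Proof of \eqref{red:phi}--\eqref{red:v}.}
Let $u_h\wto u$ in $L^2_tL^2$, and let $\xi$ be smooth with compact support in $\Omega\times[0,T)$. Then
\begin{equation}\label{parts}
\begin{aligned}
\int_0^T(\delta u_h,\xi)\dd t
&=-\int_0^T\Big(u_h,\frac{\xi(t+h)-\xi(t)}h\Big)\dd t-\frac1h\int_0^h(u^0,\xi)\dd t\\
&\to-\int_0^T(u,\partial_t\xi)\dd t-(u^0,\xi(0)).
\end{aligned}
\end{equation}
The same holds for real-valued functions of $t$, such as $E_h$. Test \eqref{d:phi} with $\theta\tilde\varphi$ and \eqref{d:v} with $\theta\tilde v$, and integrate in time. The $H^2$-term is $O(\sqrt h)$ by Step 1. By Step 2, each remaining product contains at most one factor that converges only weakly. We obtain \eqref{red:phi} and \eqref{red:v}.

For $\psi\in\dom\cG$, \eqref{d:mu} implies
\[
\int_0^T\theta\big(\cG(\varphi_h)+(\mu_h+\lambda\varphi_h^-,\psi-\varphi_h)-\cG(\psi)\big)\dd t\le0 .
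\]
This inequality passes to the limit by \eqref{strong}, the lower semicontinuity of $\cG$ and Fatou's lemma. Letting $\psi$ range over a countable $H^1$-dense subset of $\dom\cG$ gives \eqref{red:mu}.

\medskip\noindent\textbf{Step 4: Proof of \eqref{red:S}.}
Put $w_h=v_h-v$ and $Z_h=S_h-S$, and let $\chi\ge0$ be bounded and measurable with compact support in $[0,T)$. Expand the quadratic terms around the weak limits. The terms linear in $w_h$, $Z_h$ or $\mu_h-\mu$ tend to zero, and so does the term containing $Z_h\otimes w_h$, by \eqref{strong}. Using also the lower semicontinuity of $\cE_{\mathrm{pf}}$ and Fatou's lemma, we find
\begin{align}
\int_0^T\theta\,\cD_h\dd t&\ge\int_0^T\theta\big(\cD+2\nu_1\|Dw_h\|^2\big)\dd t+o(1),\label{x:D}\\
\int_0^T\theta\,A_{2,h}(\tilde S)\dd t&=\int_0^T\theta\big(A_2(\tilde S)+([Z_h,\omega(w_h)],\tilde S)\big)\dd t+o(1),\label{x:A}\\
\int_0^T\chi\,E_h\dd t&\ge\int_0^T\chi\big(\cE(v,S,\varphi)+\tfrac12\|Z_h\|^2\big)\dd t+o(1).\label{x:E}
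\end{align}
The left-hand side of \eqref{x:E} tends to $\int_0^T\chi E\dd t$, so $E\ge\cE(v,S,\varphi)$ a.e. By \eqref{korn} and Young's inequality,
\[
\big|([Z_h,\omega(w_h)],\tilde S)\big|\le2\|\tilde S\|_{L^\infty}\|Z_h\|\,\|Dw_h\|
\le2\nu_1\|Dw_h\|^2+\tfrac12\cK_0(\tilde S)\|Z_h\|^2 .
\]
Combining this with \eqref{x:D}, \eqref{x:A}, and \eqref{x:E} for $\chi=\theta\cK_0(\tilde S)$ gives
\begin{equation}\label{key}
\liminf_{h\to0}\int_0^T\theta\big(\cD_h-A_{2,h}(\tilde S)\big)\dd t
\ge\int_0^T\theta\Big(\cD-A_2(\tilde S)-\cK_0(\tilde S)\big(E-\cE(v,S,\varphi)\big)\Big)\dd t .
\end{equation}
If $\gamma>0$, an integration by parts bounds the commutator term by $C\|Z_h\|_{H^1}\|w_h\|$, which tends to zero in $L^1_t$. In that case \eqref{key} holds with $0$ in place of $\cK_0$.

By (C3),
\begin{equation}\label{Plsc}
\int_0^T\theta\,\cP(\varphi;S)\dd t\le\liminf_{h\to0}\int_0^T\theta\,\cP(\varphi_h;S_h)\dd t<\infty ,
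\end{equation}
so $\cP(\varphi;S)\in L^1_t$. Finally, take $\Psi=\tilde S(t)$ in \eqref{d:E}, drop $h\|v_h\|_{H^2}^2$, multiply by $\theta$ and integrate. The terms $ch\cD_h$ and $\frac h4\|\nabla\tilde S\|^2$ contribute $O(h)$, and the force term converges. The other terms are covered by \eqref{parts}, \eqref{key}, \eqref{Plsc} and \eqref{Pcont}. The limit is \eqref{red:S}, and Proposition~\ref{prop:red} completes the proof.
\end{proof}

\section{Limit passage from logarithmic potentials to the obstacle}\label{sec:alpha}

The potentials used in \cite{CLTb} are
\[
W_{\mathrm{sg},\alpha}(y)=\alpha\big((1+\alpha+y)\ln(1+\alpha+y)+(1+\alpha-y)\ln(1+\alpha-y)\big),\qquad|y|\le1+\alpha .
\]
For small $\alpha>0$, on this interval, $W_{\mathrm{sg},\alpha}$ is convex, $0\le W_{\mathrm{sg},\alpha}\le C\alpha$ and $\rho\ge\rho_*/2$. The preceding sections therefore apply with $[-1-\alpha,1+\alpha]$ in place of $[-1,1]$, and with $\lambda$ independent of $\alpha$. Write $\cE_\alpha$ and $\cG_\alpha$ for the corresponding functionals. We obtain solutions $(v_\alpha,S_\alpha,\varphi_\alpha,\mu_\alpha,E_\alpha)$ that satisfy \eqref{red} with $\cK=\cK_0$ and conserve the mean of the phase field.

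\begin{prop}
Every sequence $\alpha\to0$ has a subsequence along which these solutions converge to an energy-variational solution of type $\cK_0$ for $W=\Wd+I_{[-1,1]}$. The convergence is weak or weak$^*$ in the spaces \eqref{class}, and strong as in \eqref{strong}.
\end{prop}

\begin{proof}
The bounds on $W_{\mathrm{sg},\alpha}$ give
\begin{equation}\label{Galpha}
\cG_\alpha(\psi)\to\cG(\psi)\ \text{ for }\psi\in\dom\cG,\qquad
\liminf\cG_\alpha(\psi_\alpha)\ge\cG(\psi)\ \text{ if }\psi_\alpha\wto\psi\text{ in }H^1 .
\end{equation}
In particular, the initial energies converge. We repeat the four steps above, starting from \eqref{red} instead of \eqref{scheme} and \eqref{d:E}. The bounds of Step 1 follow from \eqref{evs} with vanishing test functions, \eqref{red:mu} and \eqref{mean}. Equations \eqref{red:phi} and \eqref{red:v} give \eqref{equi} with $h=0$ for $s,t$ outside a null set, which suffices for Step 2. In Steps 3 and 4 the potential enters only through \eqref{Galpha}.

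The one new term is $\cK_0(\tilde S)d_\alpha$ on the right of \eqref{red:S}, where $d_\alpha=E_\alpha-\cE_\alpha(v_\alpha,S_\alpha,\varphi_\alpha)\ge0$. By the definition of $d_\alpha$, inequality \eqref{x:E} now holds with $\frac12\|Z_\alpha\|^2+d_\alpha$ in place of $\frac12\|Z_h\|^2$. The choice $\chi=\theta\cK_0(\tilde S)$ thus absorbs the new term together with the commutator, and the limit satisfies \eqref{red}. Proposition~\ref{prop:red} gives the claim.
\end{proof}

\begin{thebibliography}{GGGM16}

\bibitem[ADG13]{ADG} H.~Abels, D.~Depner, and H.~Garcke. Existence of weak solutions for a diffuse interface model for two-phase flows of incompressible fluids with different densities. \emph{J. Math. Fluid Mech.}, 15:453--480, 2013.

\bibitem[AGG22]{AGG} H.~Abels, H.~Garcke, and A.~Giorgini. Global regularity and asymptotic stabilization for the incompressible Navier--Stokes--Cahn--Hilliard model with unmatched densities. arXiv:2209.10836, 2022.

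\bibitem[BC17]{BC} H.~H. Bauschke and P.~L. Combettes. \emph{Convex Analysis and Monotone Operator Theory in Hilbert Spaces}. Springer, second edition, 2017.

\bibitem[BE91]{BE} J.~F. Blowey and C.~M. Elliott. The Cahn--Hilliard gradient theory for phase separation with non-smooth free energy. Part I: Mathematical analysis. \emph{European J. Appl. Math.}, 2:233--280, 1991.

\bibitem[Bre11]{Bre} H.~Brezis. \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}. Springer, 2011.

\bibitem[BS68]{BS} H.~Brezis and G.~Stampacchia. Sur la r\'egularit\'e de la solution d'in\'equations elliptiques. \emph{Bull. Soc. Math. France}, 96:153--180, 1968.

\bibitem[CLT26a]{CLTa} F.~Cheng, R.~Lasarzik, and M.~Thomas. Analysis of a Cahn--Hilliard model for viscoelastoplastic two-phase flows. \emph{Nonlinear Anal. Real World Appl.}, 93:104652, 2026. arXiv:2509.25508.

\bibitem[CLT26b]{CLTb} F.~Cheng, R.~Lasarzik, and M.~Thomas. Energy-variational solutions for geodynamical two-phase flows: From logarithmic to double-obstacle potentials by variational convergence. arXiv:2601.08625, 2026.

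\bibitem[EHL23]{EHL} T.~Eiter, K.~Hopf, and R.~Lasarzik. Weak-strong uniqueness and energy-variational solutions for a class of viscoelastoplastic fluid models. \emph{Adv. Nonlinear Anal.}, 12, 2023.

\bibitem[ELS26]{ELS} T.~Eiter, R.~Lasarzik, and M.~\'Sliwi\'nski. Existence and selection of solutions in the energy-variational framework with applications in fluid dynamics. arXiv:2601.20455, 2026.

\bibitem[ES93]{ES} C.~M. Elliott and A.~M. Stuart. The global dynamics of discrete semilinear parabolic equations. \emph{SIAM J. Numer. Anal.}, 30:1622--1663, 1993.

\bibitem[GGGM16]{GGM} G.~Gr\"un, F.~Guill\'en-Gonz\'alez, and S.~Metzger. On fully decoupled, convergent schemes for diffuse interface models for two-phase flow with general mass densities. \emph{Commun. Comput. Phys.}, 19:1473--1502, 2016.

\bibitem[GGT14]{GT} F.~Guill\'en-Gonz\'alez and G.~Tierra. Splitting schemes for a Navier--Stokes--Cahn--Hilliard model for two fluids with different densities. \emph{J. Comput. Math.}, 32:643--664, 2014.

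\bibitem[Glo84]{Glo} R.~Glowinski. \emph{Numerical Methods for Nonlinear Variational Problems}. Springer, 1984.

\bibitem[HKS26]{HKS} M.~Hinze, C.~Kahle, and J.~S.~H. Simon. A porous media approximation for an obstacle immersed in a binary fluid governed by thermodynamically consistent Cahn--Hilliard/Navier--Stokes equations. arXiv:2611.37547, 2026.

\bibitem[HKW15]{HKW} M.~Hinterm\"uller, T.~Keil, and D.~Wegner. Optimal control of a semidiscrete Cahn--Hilliard--Navier--Stokes system with non-matched fluid densities. arXiv:1506.03591, 2015.

\bibitem[Iof77]{Iof} A.~D. Ioffe. On lower semicontinuity of integral functionals. I. \emph{SIAM J. Control Optim.}, 15:521--538, 1977.

\bibitem[LS67]{LS} J.-L. Lions and G.~Stampacchia. Variational inequalities. \emph{Comm. Pure Appl. Math.}, 20:493--519, 1967.

\bibitem[Min13]{Min} S.~Minjeaud. An unconditionally stable uncoupled scheme for a triphasic Cahn--Hilliard/Navier--Stokes model. \emph{Numer. Methods Partial Differential Equations}, 29:584--618, 2013.

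\end{thebibliography}
\end{document}
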